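\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\def\zZ{\mathbb{Z}}
\def\zR{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\cC{\mathcal{C}}

\title{Counting and sampling the orientations of a map\\ in a given homology class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a fully polynomial randomized approximation scheme, and an almost uniform sampler, for the orientations with prescribed outdegrees that lie in a given homology class, on a map of any fixed orientable genus $g$. The running time is $(g+2)^{O(g)}$ times a polynomial of fixed degree, whereas the problem is \#BIS-hard for unbounded genus. The construction relies on the fact that the size of a class is a log-concave function of the class, in every direction and for any number of points. This lets us center the homology of a random orientation on the desired class, and then estimate the probability of that class from $O(g)$ samples. As applications, we obtain approximation schemes for height functions on graphs of bounded genus, and for the $3$-colorings of the quadrangulations of any fixed orientable surface.
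\end{abstract}

\section{Introduction}

Orientations with prescribed outdegrees, or \emph{$\alpha$-orientations}, give a common language for many structures on planar maps, such as Eulerian orientations, spanning trees, bipolar orientations and Schnyder woods. On a given planar map they form a distributive lattice~\cite{Pr93,Fe04}. Counting them exactly is \#P-complete~\cite{Cr09,FZ08}. The Markov chain that reverses faces mixes rapidly in some special cases~\cite{LRS01,Cr09,MRST16}, and can need exponential time in others~\cite{MRST16,FH16}. Nevertheless they can always be sampled and approximately counted in polynomial time, since they reduce to bipartite perfect matchings~\cite{MW96,FZ08}, to which the algorithm of Jerrum, Sinclair and Vigoda~\cite{JSV04} applies.

In positive genus, however, the $\alpha$-orientations split into homology classes, and the objects of interest usually form one class. It is the individual classes that carry the lattice structure~\cite{Pr93,GKL19}. The balanced Schnyder woods of a toroidal map form one class~\cite{Lev17}, and so do the height functions of an embedded graph. The $3$-colorings of a quadrangulation correspond to a union of classes~\cite{BDHL22}. Deciding whether a class is empty is a shortest path problem (see~\cite{CEN12,BDHL22}). For the perfect matchings of the embedded graph itself, classes can be counted with $4^g$ Pfaffians~\cite{GL99,Te00}. For general $\alpha$-orientations no such formula is available, and the reduction to bipartite matchings forgets the class. Rejection does not help either, as a class may contain an exponentially small fraction of the $\alpha$-orientations. To our knowledge, whether an arbitrary class can be sampled or approximately counted in polynomial time has been open in every positive genus, including the torus.

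In this article we solve this problem on all orientable surfaces. Precisely, Theorem~\ref{theo:main} gives an approximation scheme and a sampler whose running time is $(g+2)^{O(g)}$ times a polynomial that does not depend on $g$. With the recent approximation scheme for cell-bounded contingency tables~\cite{OAI26}, the result extends from orientations to integer flows with capacities given in unary. Section~\ref{sec:appli} contains the applications, and shows that a polynomial dependence on $g$ would give an approximation scheme for \#BIS, the problem of counting independent sets in bipartite graphs~\cite{DGGJ04}.

The structural ingredient, proved in Section~\ref{sec:concave}, is that the size of a class is log-concave as a function on $\zZ^{2g}$. This is an exact, finite counterpart of the convexity of surface tension~\cite{Sh05}. Related inequalities for lattice points are studied in~\cite{Ba07,LMY26}. We derive it from a version, for any number of functions, of the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL19}, which we prove by the monotone coupling method of Gozlan, Roberto, Samson and Tetali~\cite{GRST21}.

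The algorithm is described in Section~\ref{sec:algo}. We first weight the orientations exponentially in their homology, like the magnetic field of~\cite{KOS06}, and tune the weights by convex optimization, as in~\cite{SV14}. The desired class then has probability $m^{-O(g)}$ on an input of size $m$. To remove the genus from the exponent, we show that this probability can be estimated, up to a factor depending only on $g$, from a few samples that need not belong to the class. A random walk of Sinclair and Jerrum~\cite{SJ89} turns such rough estimates into a sampler.

\section{Preliminaries on maps}\label{sec:defs}

A \emph{map} $M$ of genus $g$ is a connected graph, with loops and multiple edges allowed, embedded in the closed orientable surface of genus $g$ so that every face is an open disk. We write $V,E,F$ for its sets of vertices, edges and faces, and we set $d=2g$. We fix a face $f_0$ and a reference direction for each edge.

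A \emph{flow} is a vector $x\in\zZ^E$. Its \emph{excess} $\partial x(v)$ at a vertex $v$ is the sum of $x$ over the edges leaving $v$, minus the sum over the edges entering $v$. A \emph{circulation} is a flow with zero excess everywhere. For $\varphi\in\zZ^F$ we let $\delta\varphi(e)=\varphi(f)-\varphi(f')$, where $f$ and $f'$ are the faces on the left and on the right of $e$. This is a circulation, and it determines $\varphi$ up to an additive constant. Two flows are \emph{homologous} if their difference is of the form $\delta\varphi$.

An \emph{instance} consists of a map $M$, a flow $c$, and a non-empty interval of integers $I_e=[a_e,b_e]$ for each edge $e$. We let
\[
\Omega=\Big\{x\in\prod_e I_e:\ \partial x=\partial c\Big\},\qquad
\cC=\{x\in\Omega:\ x\text{ is homologous to }c\},
\]
and we call $\cC$ the \emph{class} of the instance. The \emph{size} of the instance is $m=\sum_e|I_e|$, where $|I_e|=b_e-a_e+1$. Note that $d\le|E|\le m$ and $|\Omega|\le e^m$. The instance is \emph{binary} if $|I_e|\le2$ for all $e$.

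An orientation of $M$ is encoded by the flow $x\in\{0,1\}^E$ that equals $1$ on the edges keeping their reference direction. Prescribing $\partial x$ amounts to prescribing the outdegrees. Hence, if $c$ is an $\alpha$-orientation and all $I_e$ are $\{0,1\}$, then $\Omega$ is the set of $\alpha$-orientations and $\cC$ is the homology class of $c$.

An element of $\cC$ is given by a solution of the difference constraints $a_e\le c_e+\delta\varphi(e)\le b_e$. The Bellman--Ford algorithm thus finds one, or reports that $\cC$ is empty, in polynomial time.

We use the usual coordinates on homology. Let $T^*\subset E$ be any spanning tree of the dual map. The edges outside $T^*$ form a connected spanning subgraph of $M$, in which we choose a spanning tree $T$. By Euler's formula there remain $d$ edges $e_1,\dots,e_d$. Let $C_i$ be the circulation supported on the cycle of $T+e_i$, with value $1$ on $e_i$. For $h\in\zR^d$ we set $z(h)=\sum_ih_iC_i$, so that $\|z(h)\|_\infty\le\|h\|_1$.

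\begin{claim}\label{claim:coord}
Every circulation $y$ can be written in a unique way as $y=z(h)+\delta\varphi$, with $h\in\zZ^d$, $\varphi\in\zZ^F$ and $\varphi(f_0)=0$. Each $h_i$ is a signed sum of distinct coordinates of $y$.
\end{claim}
\begin{proof}
Since $z(h)$ vanishes on $T^*$, the function $\varphi$ must satisfy $\delta\varphi=y$ on $T^*$, and this determines it. Then $y-\delta\varphi$ is a circulation supported on $T\cup\{e_1,\dots,e_d\}$. It therefore equals $z(h)$ with $h_i=y(e_i)-\delta\varphi(e_i)$. Finally $\delta\varphi(e_i)$ is a signed sum of the values of $y$ along a path of $T^*$.
\end{proof}

We write $[y]$ for this vector $h$, and we extend the linear mapping $[\cdot]$ to real circulations. For $h\in\zZ^d$ we let
\[
N(h)=\#\{x\in\Omega:\ [x-c]=h\}.
\]
Thus $N(0)=|\cC|$, whatever the choice of $T^*$ and $T$.

An \emph{FPRAS} is a randomized algorithm that computes a quantity within a factor $1\pm\varepsilon$, with probability at least $3/4$, in polynomial time. In what follows, \emph{polynomial} means polynomial in $m$, in the bit length of the input and in $1/\varepsilon$, with a degree independent of $g$. All constants in $O(\cdot)$ are absolute. The failure probability of an estimate can be lowered to $\beta$ by taking the median of $O(\log(1/\beta))$ runs, and we do so without further mention. We will use the following two results.

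\begin{theorem}[\cite{JSV04}]\label{theo:jsv}
There is an FPRAS for the permanent of a matrix with non-negative rational entries.
\end{theorem}

\begin{theorem}[\cite{OAI26}]\label{theo:tables}
There is an FPRAS for the number of non-negative integer matrices with given row sums, given column sums, and given upper bounds (possibly zero) on the entries.
\end{theorem}

Theorem~\ref{theo:tables} comes from a recent preprint. It is needed only for non-binary instances, so our results on orientations and colorings do not depend on it.

\section{Main results}

\subsection{Counting and sampling in a class}

\begin{theorem}\label{theo:main}
There are randomized algorithms that, given $\varepsilon\in(0,1)$ and an instance of genus $g$ with a non-empty class $\cC$, return respectively
\begin{itemize}
\item a number between $(1-\varepsilon)|\cC|$ and $(1+\varepsilon)|\cC|$, with probability at least $3/4$;
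\item an element of $\cC$ whose law is within $\varepsilon$ of the uniform law in total variation.
\end{itemize}
Their running time is $(g+2)^{O(g)}$ times a polynomial.
\end{theorem}

In particular the running time is polynomial as long as $g=O(\log m/\log\log m)$. We prove this result in Section~\ref{sec:algo}.

\subsection{Log-concavity of the sizes of the classes}

Let $f:\zZ^d\to[0,\infty)$ have finite support. We call $f$ \emph{log-concave} if, for every probability measure $Q$ on the support of $f$ whose mean $y$ lies in $\zZ^d$, we have
\begin{equation}\label{eq:concave}
f(y)>0\quad\text{and}\quad\log f(y)\ge\bE_Q\log f.
\end{equation}

\begin{theorem}\label{theo:concave}
For every instance, and all $h_1,\dots,h_k\in\zZ^d$ whose average $h$ lies in $\zZ^d$,
\[
N(h_1)\cdots N(h_k)\le N(h)^k.
\]
Consequently $N$ is log-concave.
\end{theorem}

It is essential for us that $k$ be arbitrary. Indeed, an inequality along lines would say nothing about a function on $\zZ^2$ supported on $(1,0)$, $(0,1)$, $(-1,-1)$ and their average $(0,0)$.

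\subsection{Applications}\label{sec:appli}

Theorem~\ref{theo:main} applies directly to the balanced Schnyder woods of a toroidal map, which form one homology class of $\alpha$-orientations~\cite[Chapter~8]{Lev17}. We mention here two other specializations.

\begin{corollary}\label{coro:height}
Let $G$ be a map of genus $g$ with a marked vertex $v_0$, and with an interval $I_{uv}$ for each directed edge $uv$, whose length is given in unary. The functions $\varphi:V(G)\to\zZ$ with $\varphi(v_0)=0$ and $\varphi(v)-\varphi(u)\in I_{uv}$ for all edges can be approximately counted and sampled, in the sense and within the time of Theorem~\ref{theo:main}.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{theo:main} to the dual map of $G$, with $c=0$.
\end{proof}

The intervals $[-1,1]$ give the Lipschitz functions on $G$. Binary instances give Propp's orientations with prescribed circulation~\cite{Pr93}. They also give the graph homomorphisms $\psi$ from a bipartite graph $G$ to $\zZ$ with $\psi(v_0)=0$, upon setting $\varphi=\lfloor\psi/2\rfloor$.

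\begin{corollary}\label{coro:color}
For fixed $g$ and $k$, there is an FPRAS for the number of proper $3$-colorings of maps of genus $g$ in which all but at most $k$ faces have degree $4$.
\end{corollary}
\begin{proof}
We use the duality between colorings and flows, as in~\cite{BDHL22}. Let $M$ be the dual map, and let $\Gamma$ be the set of $x\in\{0,1\}^E$ such that
\begin{equation}\label{eq:mod3}
2x-\mathbf 1\equiv\delta\kappa\pmod 3\quad\text{for some }\kappa\in\zZ^F.
\end{equation}
A coloring $\kappa:F\to\zZ/3\zZ$ is proper iff $\delta\kappa\equiv\pm1$ on every edge, so there are $3|\Gamma|$ proper colorings.

For $x\in\Gamma$ the excess of $2x-\mathbf 1$ is a multiple of $3$. At a vertex of degree $4$ it is also even and at most $4$ in absolute value, hence it is zero. This leaves at most $(2|E|+1)^k$ possibilities for the outdegrees of $x$. For each of them, a maximum flow computation gives an orientation $c$ with these outdegrees, if there is one. By Claim~\ref{claim:coord}, every other such orientation is homologous to exactly one flow $c+z(h)$, and $\|h\|_\infty\le|E|$.

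Condition~\eqref{eq:mod3} is invariant under adding $\delta\varphi$ to $x$, and it can be tested on $c+z(h)$ by linear algebra modulo $3$. Hence $\Gamma$ is an explicit disjoint union of at most $(2|E|+1)^{k+2g}$ classes of binary instances. We estimate their sizes by Theorem~\ref{theo:main} and add the results.
\end{proof}

Some dependence on the genus is to be expected. Let $B$ be a bipartite graph with color classes $L$ and $R$. Add a vertex $v_0$ adjacent to all vertices, and embed the resulting graph in any way. Impose $\varphi(v)-\varphi(v_0)\in\{0,1\}$ for $v\in L\cup R$, and $\varphi(u)-\varphi(v)\in\{0,1\}$ for each edge $uv$ with $u\in L$ and $v\in R$. The solutions with $\varphi(v_0)=0$ are in bijection with the independent sets of $B$, through
\[
\varphi\mapsto\{u\in L:\varphi(u)=0\}\cup\{v\in R:\varphi(v)=1\}.
\]
An FPRAS for binary instances of unbounded genus would thus be an FPRAS for \#BIS.

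\section{Proof of Theorem~\ref{theo:concave}}\label{sec:concave}

\subsection{An inequality for $k$ functions}

For $s\in\zZ^n$ and $0\le j<k$, we let $\rho_j(s)\in\zZ^n$ be the vector with coordinates $\lfloor(s_i+j)/k\rfloor$. For $k=2$ the next lemma is due to Klartag and Lehec~\cite{KL19}. For functions on $\{0,1\}^n$ it is the theorem of Aharoni and Keich~\cite{AK96} and of Rinott and Saks~\cite{RS93}.

\begin{lemma}\label{lem:PL}
Let $f_1,\dots,f_k,g_0,\dots,g_{k-1}:\zZ^n\to[0,\infty)$ have finite supports, and assume that
\[
\prod_{i=1}^kf_i(x_i)\le\prod_{j=0}^{k-1}g_j\big(\rho_j(x_1+\dots+x_k)\big)\qquad\text{for all }x_1,\dots,x_k\in\zZ^n.
\]
Then $\prod_i\big(\sum_xf_i(x)\big)\le\prod_j\big(\sum_xg_j(x)\big)$.
\end{lemma}

\begin{proof}
The statement for $n+1$ follows from those for $n$ and for $1$. Indeed, fix the first coordinates of the $x_i$ and apply the case $n$ to the other coordinates. This shows that the sums of the $f_i$ and $g_j$ over the other coordinates satisfy the hypothesis in dimension $1$.

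So let $n=1$. We may assume that no $f_i$ is zero and, after a translation, that all $f_i$ are supported in $[0,b]$. Let $\mu_i$ be the probability measure proportional to $f_i$, and let $t_{i,r}=\mu_i([0,r])$ for $-1\le r\le b$. For $U$ uniform in $(0,1)$, the variable
\[
X_i=\#\{r\in[0,b-1]:\ t_{i,r}<U\}
\]
has law $\mu_i$. Let $S=X_1+\dots+X_k$ and $Y_j=\rho_j(S)$. With $H$ the entropy, we claim that
\begin{equation}\label{eq:entropy}
\sum_iH(X_i)\le\sum_jH(Y_j).
\end{equation}

Let $p=kb$, and let $t_1\le\dots\le t_p$ be the numbers $t_{i,r}$, $0\le r<b$, sorted with multiplicities. Set $t_q=0$ for $q\le0$ and $t_q=1$ for $q>p$. Then $S=q$ iff $t_q<U\le t_{q+1}$. Hence $Y_j=r$ iff $t_q<U\le t_{q+k}$, where $q=kr-j$. As $(r,j)$ varies, $q$ takes each integer value once. With $\omega(u)=-u\log u$, we obtain
\[
\sum_jH(Y_j)=\sum_{q=1-k}^p\omega(t_{q+k}-t_q),\qquad
\sum_iH(X_i)=\sum_{i=1}^k\sum_{r=0}^b\omega(t_{i,r}-t_{i,r-1}).
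\]
Each expression is a sum of terms $\omega(v-u)$ over a matching between the left ends $u\in(t_q)_{1-k\le q\le p}$ and the right ends $v\in(t_q)_{1\le q\le p+k}$, with $u\le v$ in each pair. In the first expression the matching is the monotone one.

Suppose that a matching has two pairs $(u,v)$ and $(u',v')$ with $u<u'\le v'<v$, and replace them by $(u,v')$ and $(u',v)$. The two new lengths lie between the two old ones and have the same sum. Since $\omega$ is concave, the total does not decrease. Each such step increases $\sum uv$, so the process ends, and it ends at the monotone matching. This proves~\eqref{eq:entropy}.

By the hypothesis, $\sum_i\log f_i(X_i)\le\sum_j\log g_j(Y_j)$ almost surely. Therefore
\[
\sum_i\log\sum_xf_i(x)=\sum_i\big(H(X_i)+\bE\log f_i(X_i)\big)
\le\sum_j\big(H(Y_j)+\bE\log g_j(Y_j)\big).
\]
By Jensen's inequality, the $j$th term on the right is at most $\log\sum_xg_j(x)$.
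\end{proof}

\subsection{Specialization to homology classes}

For $h\in\zZ^d$, let $A(h)$ be the set of $\varphi\in\zZ^F$ such that $\varphi(f_0)=0$ and
\[
a_e-c_e-z(h)_e\le\delta\varphi(e)\le b_e-c_e-z(h)_e\qquad\text{for all }e\in E.
\]
By Claim~\ref{claim:coord} we have $|A(h)|=N(h)$.

Let $h$ be the average of $h_1,\dots,h_k$. Take $\varphi_i\in A(h_i)$, and let $s=\sum_i\varphi_i$. For an edge $e$, let $a'$ and $b'$ be the two bounds in the definition of $A(h)$. They are integers, and adding the $k$ constraints at $e$ gives $ka'\le\delta s(e)\le kb'$. Now the function $u\mapsto\lfloor(u+j)/k\rfloor$ is non-decreasing, and it increases by $1$ when $u$ increases by $k$. Hence $a'\le\delta\rho_j(s)(e)\le b'$. Moreover $\rho_j(s)(f_0)=\lfloor j/k\rfloor=0$. Thus $\rho_j(s)\in A(h)$ for all $j$.

Lemma~\ref{lem:PL}, with $f_i$ the indicator of $A(h_i)$ and every $g_j$ the indicator of $A(h)$, gives $\prod_iN(h_i)\le N(h)^k$.

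This is~\eqref{eq:concave} for measures $Q$ with rational weights. The measures on the support of $N$ with a given integer mean form a rational polytope, on which the linear function $Q\mapsto\bE_Q\log N$ is maximal at a vertex. So~\eqref{eq:concave} holds for all $Q$, which concludes the proof of Theorem~\ref{theo:concave}.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:algo}

Our approach is as follows. In Section~\ref{sec:weighted} we sample from the whole of $\Omega$, with exponential weights. In Section~\ref{sec:center} we tune the weights so that the homology is nearly centered at $0$. In Section~\ref{sec:mean} we estimate the probability of the mean of a log-concave law. This gives $|\cC|$ up to a factor $d^{O(d)}$ in Section~\ref{sec:rough}, from which we derive the theorem in Section~\ref{sec:boost}.

\subsection{Weighted flows}\label{sec:weighted}

\begin{lemma}\label{lem:weighted}
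Given an instance and a rational vector $\tau\in\zR^E$, there is an FPRAS for $\sum_{x\in\Omega}e^{\tau\cdot(x-c)}$. If $\Omega$ is non-empty, one can also sample $x\in\Omega$ with probability proportional to $e^{\tau\cdot x}$, up to an error $\varepsilon$ in total variation. Both running times are polynomial in $\|\tau\|_\infty$ as well.
\end{lemma}

\begin{proof}
It is enough to count. Indeed, fixing a coordinate amounts to shrinking an interval, so one can sample the coordinates one after the other~\cite{JVV86}. After a translation we have $I_e=[0,u_e]$, and the task is to estimate $\sum_xe^{\tau\cdot x}$ over the flows with a prescribed excess.

Assume first that the instance is binary, and delete the edges with $u_e=0$. The flows are then the $\alpha$-orientations of the remaining graph, for some $\alpha$. As in~\cite{MW96,FZ08}, form a bipartite graph with the edges on one side, and $\alpha(v)$ copies of each vertex $v$ on the other side. Join $e$ to the copies of its tail with weight $e^{\tau_e}$, and to the copies of its head with weight $1$ (for a loop, add the two weights). The weighted number of perfect matchings is $\prod_v\alpha(v)!$ times the desired sum. We apply Theorem~\ref{theo:jsv} to close rational approximations of the weights.

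In the general case we simulate the weights by parallel edges. Let $r=\lceil\|\tau\|_\infty\rceil+1$, and let $B\ge10m$ be an integer. For an edge $e$, let $\theta=\tau_e/r\in[-1,1]$, and let $b$ be the integer nearest to $2B/(1+e^\theta)$. Subdivide $e$ into a path with $r+1$ links. The first link keeps the interval $[0,u_e]$, and each other link is replaced by $2B$ parallel edges with interval $\{0,1\}$. Prescribe the excesses so that each of these bundles carries $x_e+b$ when the first link carries $x_e$. A bundle can do so in
\[
\binom{2B}{b+x_e}=\binom{2B}{b}\prod_{i=0}^{x_e-1}\frac{2B-b-i}{b+i+1}=\binom{2B}{b}\,e^{\theta x_e+O(m^2/B)}
\]
ways. Hence the number of flows in the new graph is the desired sum, times a known constant, times $e^{O(rm^3/B)}$. We choose $B$ to be a large multiple of $rm^3/\varepsilon$.

Finally, the flows of the new graph, which is loopless, are contingency tables. There is a row for each edge $e$, with sum $u_e$, and a column for each vertex. The row of $e$ has only two allowed cells, containing $x_e$ at the tail and $u_e-x_e$ at the head. Prescribing the excesses amounts to prescribing the column sums, so Theorem~\ref{theo:tables} applies.
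\end{proof}

In genus $0$ we have $\cC=\Omega$, and Lemma~\ref{lem:weighted} proves Theorem~\ref{theo:main}. From now on we assume $d\ge2$.

\subsection{Centering the homology}\label{sec:center}

Consider an instance with $\cC\neq\emptyset$. We replace $c$ by an element of $\cC$, and we shrink each interval $I_e$ until both of its ends are attained in $\cC$. This takes polynomial time and does not change $\cC$. An edge is \emph{frozen} if now $a_e=b_e$. We choose the dual tree $T^*$ so that it contains a maximal set of frozen edges with no cycle in the dual map.

For $t\in\zR^d$ we define
\[
Z(t)=\sum_hN(h)e^{t\cdot h},\qquad\Phi(t)=\log Z(t),\qquad P_t(h)=\frac{N(h)e^{t\cdot h}}{Z(t)}.
\]
Each $P_t$ is log-concave by Theorem~\ref{theo:concave}. The function $\Phi$ is convex, and its gradient at $t$ is the mean of $P_t$. By Claim~\ref{claim:coord}, the support of $N$ lies in $[-m,m]^d$, and $t\cdot[x-c]=\tau\cdot(x-c)$ for an explicit $\tau$ with $\|\tau\|_\infty\le\|t\|_1$. So for polynomially bounded $t$, Lemma~\ref{lem:weighted} allows us to estimate $Z(t)$ and to sample from $P_t$.

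\begin{lemma}\label{lem:radius}
The function $\Phi$ attains its minimum over $\zR^d$ at a point $t^*$ with $\|t^*\|_2\le 2m^3$.
\end{lemma}

\begin{proof}
Let $W$ be the linear span of the support of $N$, and let $\Pi$ be the convex hull of this support. We first show that $\Pi$ contains every $h\in W$ with $\|h\|_1\le1/(2m)$.

For $x\in\Omega$, write $x-c=z(h)+\delta\varphi$. The circulation $x-c$ vanishes on the frozen edges, so $\delta\varphi$ vanishes on the frozen edges of $T^*$. The two faces of any frozen edge are joined by a path of such edges, so $\delta\varphi$ vanishes on all frozen edges, and so does $z(h)$. By linearity, $z(h)$ vanishes on the frozen edges for every $h\in W$.

For each edge choose two elements of $\cC$ attaining $a_e$ and $b_e$, and let $\bar x$ be the average of these $2|E|$ flows. Then $[\bar x-c]=0$. If $e$ is not frozen, $\bar x_e$ is at distance at least $1/(2m)$ from $a_e$ and from $b_e$. Hence, for $h\in W$ with $\|h\|_1\le1/(2m)$, the vector $\bar x+z(h)$ belongs to the polytope
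\[
\{x\in\zR^E:\ a_e\le x_e\le b_e\text{ for all }e,\ \ \partial x=\partial c\}.
\]
Flow polytopes have integer vertices, so this polytope is the convex hull of $\Omega$. Applying $x\mapsto[x-c]$ gives $h\in\Pi$.

Since $N\ge1$ on its support, we have $\Phi(t)\ge\max_{h\in\Pi}t\cdot h$. For $t\in W\setminus\{0\}$, the choice $h=t/(2m\|t\|_1)$ yields $\Phi(t)\ge\|t\|_2/(2m\sqrt d)$. Moreover, $\Phi(t)$ depends only on the orthogonal projection of $t$ to $W$. So the minimum is attained at some $t^*\in W$. As $\Phi(t^*)\le\Phi(0)=\log|\Omega|\le m$, we get $\|t^*\|_2\le2m^2\sqrt d\le2m^3$.
\end{proof}

We let $P^*=P_{t^*}$. Its mean is $\nabla\Phi(t^*)=0$.

\begin{lemma}\label{lem:center}
Given $\eta\in(0,1)$, one can compute, in time polynomial in $m$ and $1/\eta$, a rational point $t\in[-2m^3,2m^3]^d$ such that $\Phi(t)\le\Phi(t^*)+\eta$ with probability at least $99/100$. When this inequality holds, the total variation distance between $P_t$ and $P^*$ is at most $\sqrt{\eta/2}$.
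\end{lemma}

\begin{proof}
We use projected gradient descent. Let $R=2m^3$, $\lambda=\eta/(2m^4)$ and $n=\lceil4R^2m^4/\eta^2\rceil$. Start from $t_0=0$. At step $i$, let $\gamma_i$ be the empirical mean of polynomially many samples from $P_{t_i}$, and let $t_{i+1}$ be the projection of $t_i-\lambda\gamma_i$ to the cube $[-R,R]^d$.

We always have $\|\gamma_i\|_2\le m^2$ and $\|t_i-t^*\|_2\le2Rm$. By Hoeffding's inequality we can ensure, with probability $99/100$, that $\|\gamma_i-\nabla\Phi(t_i)\|_2\le\eta/(4Rm)$ for all $i<n$. Then convexity gives $\gamma_i\cdot(t_i-t^*)\ge\Phi(t_i)-\Phi(t^*)-\eta/2$. Since $t^*$ lies in the cube,
\[
\|t_{i+1}-t^*\|_2^2\le\|t_i-t^*\|_2^2-2\lambda\big(\Phi(t_i)-\Phi(t^*)-\eta/2\big)+\lambda^2m^4.
\]
Summing over $i<n$, we find that the average $t$ of $t_0,\dots,t_{n-1}$ satisfies
\[
\Phi(t)-\Phi(t^*)\le\frac{R^2}{2\lambda n}+\frac{\lambda m^4}{2}+\frac\eta2\le\eta.
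\]
As $P^*$ has mean $0$, its relative entropy with respect to $P_t$ equals $\Phi(t)-\Phi(t^*)$. The last assertion follows by Pinsker's inequality.
\end{proof}

At this point one already has an algorithm for fixed genus. Indeed, \eqref{eq:concave} with $Q=P^*$ gives $P^*(0)\ge e^{-H(P^*)}\ge(2m+1)^{-d}$, and $P_t(0)\ge e^{-\eta}P^*(0)$. So rejection sampling from $P_t$ succeeds after $m^{O(g)}$ trials. The remaining sections remove $g$ from the exponent.

\subsection{The probability of the mean}\label{sec:mean}

\begin{lemma}\label{lem:mean}
There is an explicit $D_0=d^{O(d)}$ with the following property. Let $P$ be a log-concave probability measure on $\zZ^d$ with mean $0$. Let $X_1,\dots,X_{20d}$ be independent with law $P$, and let
\[
K=\Big\{\sum_i\lambda_iX_i:\ -1\le\lambda_i\le1\Big\}.
\]
Then, with probability at least $4/5$, we have $1/D_0\le P(0)\cdot|K\cap\zZ^d|\le D_0$.
\end{lemma}

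\begin{proof}
Let $X$ have law $P$, and let $W$ be the span of its support. The case $W=\{0\}$ is trivial, so we assume $W\neq\{0\}$. Let
\[
B=\big\{\bE[\xi(X)X]:\ \xi\text{ a function with values in }[-1,1]\big\}.
\]
This is a symmetric convex body in $W$, hence the unit ball of a norm $\|\cdot\|$ on $W$. The dual norm of a linear form $u$ is $\bE|u(X)|$. We let $\nu=|B\cap\zZ^d|\ge1$, and we compare both $1/P(0)$ and $|K\cap\zZ^d|$ to $\nu$.

\medskip\noindent\emph{Two properties of $B$.} By Auerbach's lemma, $W$ has a basis of unit vectors whose coordinate forms $u_i$ have dual norm $1$. Hence
\begin{equation}\label{eq:moment}
\bE\|X\|\le\sum_i\bE|u_i(X)|\le d.
\end{equation}
Next, for $r\ge r'>0$ we have
\begin{equation}\label{eq:cover}
|rB\cap\zZ^d|\le(3r/r')^d\,|r'B\cap\zZ^d|.
\end{equation}
Indeed, take a maximal subset of $rB\cap\zZ^d$ whose points are at mutual distances larger than $r'$. Comparing volumes, it has at most $(1+2r/r')^d$ points. The translates of $r'B$ by these lattice points cover $rB\cap\zZ^d$.

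\medskip\noindent\emph{Comparison of $1/P(0)$ with $\nu$.} On the support of $P$, set $\ell(x)=-\log(\nu P(x))$, and let $\ell^+$ and $\ell^-$ be its positive and negative parts. By~\eqref{eq:cover},
\[
\sigma:=\sum_{x\in W\cap\zZ^d}e^{-\|x\|}\le\nu\sum_{j\ge1}e^{1-j}(3j)^d=\nu\,d^{O(d)}.
\]
With $q(x)=e^{-\|x\|}/\sigma$, we have $\ell(x)=\log(q(x)/P(x))+\|x\|+\log(\sigma/\nu)$. The positive part of the first term is at most $q(x)/P(x)$, whose expectation is at most $1$. Together with~\eqref{eq:moment}, this gives
\[
\bE\,\ell^+(X)\le A,\qquad\text{for an explicit }A=O(d\log d).
\]
Log-concavity, with $Q=P$, shows that $P(0)>0$ and that
\begin{equation}\label{eq:upper}
\ell(0)\le\bE\,\ell(X)\le A.
\end{equation}

For a bound in the other direction, let $y\in\frac14B\cap\zZ^d$, and write $y=\frac14\bE[\xi(X)X]$. The function $\pi=1+(\xi-\bE\xi(X))/2$ has values in $[0,2]$ and is a probability density with respect to $P$. Since $\bE X=0$, the measure $\pi P$ has mean $2y$. We apply log-concavity to the average of $\pi P$ and the point mass at $0$, which has mean $y$. We obtain $P(y)>0$ and
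\[
\ell(y)\le\tfrac12\ell(0)+\tfrac12\bE[\pi(X)\ell(X)]\le\tfrac12\ell(0)+A.
\]
By~\eqref{eq:cover} there are at least $\nu/12^d$ such points $y$. Their probabilities add up to at most $1$, so $12^{-d}e^{-\ell(0)/2-A}\le1$. With $A'=2A+2d\log12$, we conclude that
\begin{equation}\label{eq:mean}
e^{-A'}\le\nu P(0)\le e^{A'}.
\end{equation}

\medskip\noindent\emph{Comparison of $|K\cap\zZ^d|$ with $\nu$.} By~\eqref{eq:moment} and Markov's inequality, $\sum_i\|X_i\|\le200d^2$ with probability at least $9/10$. In that case $K\subset200d^2B$, so that $|K\cap\zZ^d|\le(600d^2)^d\nu$.

For the lower bound, add one more independent sample $X_0$. Among $X_0,\dots,X_{20d}$, choose a basis of their span with maximal volume. By Cramer's rule, all the other vectors have coordinates in $[-1,1]$ in this basis. So at most $d$ of the $20d+1$ vectors fail to be a combination of the others with coefficients in $[-1,1]$. By symmetry, $X_0\notin K$ with probability at most $d/(20d+1)$. By Markov's inequality again, $P(K)\ge1/2$ with probability at least $9/10$.

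By~\eqref{eq:upper} and~\eqref{eq:mean},
\[
\bE\,\ell^-(X)=\bE\,\ell^+(X)-\bE\,\ell(X)\le A-\ell(0)\le2A'.
\]
Hence $\ell(X)<-8A'$ with probability at most $1/4$. If $P(K)\ge1/2$, then $K$ has mass at least $1/4$ on points $x$ with $P(x)\le e^{8A'}/\nu$. It follows that $|K\cap\zZ^d|\ge\nu e^{-8A'}/4$.

Both bounds on $|K\cap\zZ^d|$ hold with probability at least $4/5$. Combined with~\eqref{eq:mean}, they prove the lemma.
\end{proof}

\subsection{A rough estimate}\label{sec:rough}

\begin{proposition}\label{prop:rough}
There is an explicit $D=d^{O(d)}$ such that, for any instance with $\cC\ne\emptyset$, one can compute a positive rational $w$ satisfying $|\cC|/D\le w\le D|\cC|$ with probability at least $2/3$. The running time is $2^{O(d)}$ times a polynomial.
\end{proposition}

\begin{proof}
We compute $t$ by Lemma~\ref{lem:center} with $\eta=(1000d)^{-2}$. By Lemma~\ref{lem:weighted} we compute a number $\widetilde Z$ within a factor $2$ of $Z(t)$, with probability $99/100$. We also draw $X_1,\dots,X_{20d}$ from $P_t$, each with error at most $\sqrt\eta/4$. With $K$ as in Lemma~\ref{lem:mean}, we return
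\[
w=\widetilde Z\,/\,|K\cap\zZ^d|.
\]

The denominator can be computed exactly. Up to an integer translation, $K$ is the Minkowski sum of the segments $[0,2X_i]$. By Stanley's formula~\cite{St91}, its number of lattice points is a sum over the linearly independent subfamilies of $(2X_i)_i$. Each subfamily contributes the greatest common divisor of its maximal minors, and the empty one contributes $1$. There are at most $2^{20d}$ terms, and each is read from a Smith normal form in polynomial time.

If $t$ is computed successfully, then $Z(t^*)\le Z(t)\le eZ(t^*)$. Moreover the joint law of the $X_i$ is then within $20d\sqrt\eta=1/50$ of that of independent samples from $P^*$. Now $P^*$ is log-concave with mean $0$, and
\[
|\cC|=N(0)=Z(t^*)P^*(0).
\]
By Lemma~\ref{lem:mean}, $w$ is within a factor $D=6D_0$ of $|\cC|$, except with probability at most $\frac15+\frac1{50}+\frac2{100}<\frac13$.
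\end{proof}

\subsection{From rough estimates to the theorem}\label{sec:boost}

We use the random walk of Sinclair and Jerrum~\cite{SJ89}. We give the argument, since the dependence on $D$ matters here.

Order the edges of $M$. Consider the rooted tree whose nodes at depth $i$ are the assignments of values to the first $i$ edges that extend to an element of $\cC$. Its leaves are the elements of $\cC$, and the children of a node can be listed in polynomial time. Let $n(u)$ be the number of leaves below a node $u$. This is the size of the class of an instance on the same map, with smaller intervals. So Proposition~\ref{prop:rough} gives an estimate $w(u)$ of it. We take $w(u)=1$ at the leaves.

The tree has at most $(m+1)e^m$ nodes. Taking for each $w(u)$ the median of $O(m+\log(1/\varepsilon))$ runs, we ensure that
\[
n(u)/D\le w(u)\le Dn(u)\qquad\text{for all nodes }u,
\]
with probability at least $1-\varepsilon/3$. An estimate is actually computed only when it is first needed, and it is then stored. We assume from now on that these inequalities hold.

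Give weight $w(u)$ to the edge between $u$ and its parent, and consider the lazy random walk on this weighted tree. Its stationary measure is proportional to the weighted degree. The edges at a given depth have total weight at most $D|\cC|$, so the degrees add up to at most $2mD|\cC|$. Hence the leaves have equal stationary masses, whose sum is at least $1/(2mD)$. The root has mass at least $1/(2mD^2)$.

Let $S$ be a set of nodes not containing the root, and let $u$ be a node of $S$ with no strict ancestor in $S$. The edge from $u$ to its parent leaves $S$ and has weight $w(u)$. The degrees in the subtree of $u$ add up to at most $2mDn(u)\le2mD^2w(u)$. These subtrees cover $S$. So the edges leaving $S$ have total weight at least $1/(2mD^2)$ times the total degree of $S$. Every cut has a side that avoids the root, hence the lazy walk has conductance at least $\Psi=1/(4mD^2)$.

By the conductance bound of~\cite{SJ89}, the walk started at the root is within $\beta$ of stationarity after $O(\Psi^{-2}\log(mD/\beta))$ steps. We perform $J=O(mD\log(3/\varepsilon))$ independent walks with $\beta=\varepsilon/(3J)$, and we return the first endpoint that is a leaf (or a fixed element of $\cC$ if there is none). Under the stationary measure, a leaf is found with probability at least $1-\varepsilon/3$, and it is uniform. The total error is therefore at most $\varepsilon$. The running time is $D^{O(1)}2^{O(d)}=(g+2)^{O(g)}$ times a polynomial. This gives the sampler.

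Counting follows as in~\cite{JVV86}. Sample from the class, and fix the first edge to its most frequent value. With high probability this value has probability at least $1/(2m)$, so polynomially many further samples estimate that probability within a factor $1\pm\varepsilon/(4m)$. Continue with the next edge in the resulting instance. When all edges are fixed, the product of the true probabilities is $1/|\cC|$, and the inverse of the product of the estimates is within a factor $1\pm\varepsilon$ of $|\cC|$.

All the instances met in Section~\ref{sec:algo} are obtained by shrinking intervals. They are thus binary when the original instance is, in which case Theorem~\ref{theo:tables} is never used. This completes the proof of Theorem~\ref{theo:main}.

\end{document}
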